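\documentclass[reprint,onecolumn,amsmath,amssymb,aps]{revtex4-2}
\usepackage{amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}_{\mathcal P}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Full Process Tomography of Any Quantum Gate at Near-Optimal Cost\\
with Product Inputs and Pauli Measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quantum process tomography (QPT) is usually carried out by preparing a product
state, applying the gate once, and measuring each qubit in a Pauli basis. We
determine, up to polylogarithmic factors, how many such shots are needed to
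reconstruct an arbitrary $n$-qubit unitary gate in diamond norm. Our protocol
reaches error $\eps$ with $\widetilde O(4^n/\eps^2)$ shots, all scheduled in
advance. The best bound that follows from earlier results for these operations is
$\widetilde O(8^n/\eps^2)$. The new bound matches the known $\Omega(4^n/\eps^2)$
lower bound, which holds even with ancillas, entangled measurements and feedback.
Earlier protocols with this scaling rely on Haar-random measurements. We instead
give a reduction from gate tomography to any pure-state tomography routine, however
biased its errors. The reduction measures progressively fewer columns of the gate
with progressively higher precision, and uses unitarity to halve the unresolved
subspace in each round of classical processing. The results are analytical and
assume an exactly unitary gate with ideal preparation and readout.
\end{abstract}

\maketitle

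\section{Introduction}

Quantum technologies are built from elementary gates, and a gate can be trusted
only as far as it has been characterized. Quantum process tomography (QPT) gives
the most complete characterization, since it returns the whole input-output
map~\cite{CN,PCZ}. It has been applied to entangling gates on photons~\cite{OBrien},
trapped ions~\cite{Riebe} and superconducting circuits~\cite{Bialczak}.

AbuGhanem~\cite{AG} carried out full QPT of the two-qubit SQSCZ gate in the Choi
representation. The reported process fidelities are $97.27\%$ on a simulator and
$88.99\%$ on an IBM processor. That study concerns one gate, reports an
average-case figure of merit, and identifies the exponential growth in the number
of experiments as a main obstacle to larger systems. This raises the question of
how many shots are really needed to determine a gate on \emph{all} inputs, when the
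experimenter adds only single-qubit operations.

With unrestricted operations the answer is known. Write $d=2^n$. Haah, Kothari,
O'Donnell and Tang~\cite{HKOT} learn a unitary to diamond-norm error $\eps$ with
$O(d^2/\eps^2)$ shots that each use the gate once. Chen and Oufkir~\cite{CO} show
that this is optimal for such shots. Coherent access to many uses of the gate
lowers the cost to $\Theta(d^2/\eps)$~\cite{HKOT,HLY}; see also Ref.~\cite{Zheng}.
The single-use protocol of Ref.~\cite{HKOT} measures in Haar-random bases, which
are themselves generic $n$-qubit entangling gates.

With single-qubit operations much less is known. The guarantees for projected least
squares and its refinements grow at least as $9^n$, already for distances between
Choi states~\cite{PLS,AST}. Grewal, Gupta, He, Sen and Singhal~\cite{GGHSS} showed
that Pauli measurements are nearly optimal for pure \emph{states}. Applying their
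routine to each column of a gate~\cite{BKD,HKOT} gives $\widetilde O(8^n/\eps^2)$
shots in diamond norm. To our knowledge this is the best bound that follows from
earlier results.

In this paper we lower that bound to $\widetilde O(4^n/\eps^2)$. Thus ancillas,
entangled measurements and feedback together save at most a polylogarithmic factor
in single-use gate tomography. Throughout, $\widetilde O$ hides a polynomial in
$n$, $\log(1/\eps)$ and $\log(1/\delta)$, where $\delta$ is the failure
probability.

The paper is organized as follows. Section~\ref{sec:qpt} recalls the theory of QPT
and states the results. Section~\ref{sec:overview} gives an overview of the
protocol, and Section~\ref{sec:impl} lists its steps. Section~\ref{sec:proof}
proves the error and shot bounds. Section~\ref{sec:disc} compares the result with
earlier work, returns to the SQSCZ gate and discusses limitations.
Section~\ref{sec:concl} concludes.

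\section{Quantum Process Tomography}\label{sec:qpt}

\subsection{Theory of QPT}

A gate $U$ on $n$ qubits implements the channel $\cE_U(\rho)=U\rho U^\dagger$. A
\emph{shot} prepares a state, applies the gate once and measures. We call a shot
\emph{local} if its input is a product of Pauli eigenstates and each qubit is
measured in the $X$, $Y$ or $Z$ basis. A protocol is \emph{nonadaptive} if all its
settings are chosen, possibly at random, before the first shot.

We write $\|\cdot\|$ for the Euclidean norm of a vector and the operator norm of a
matrix, and $\|\cdot\|_F$ for the Frobenius norm. All projectors are orthogonal,
and $\preceq$ is the positive semidefinite order. The diamond norm is the largest
trace-norm difference between the outputs of two channels, over all inputs,
including those entangled with a reference. For unitaries it
satisfies~\cite[Sec.~1.1]{HKOT}
\begin{equation}\label{eq:diam}
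\|\cE_U-\cE_V\|_\diamond\le 2\min_{|z|=1}\|V-zU\| .
\end{equation}

\subsection{The Choi representation}

The Choi matrix~\cite{Choi,Jam} of a channel is
$\cC_\cE=\sum_{x,y}\ket{x}\bra{y}\otimes\cE(\ket{x}\bra{y})$. An estimate $V$ of
$U$ determines an estimate of the whole Choi matrix, with process fidelity
$\cF=|\Tr(U^\dagger V)|^2/d^2$. The two figures of merit are related
by~\cite[Sec.~1.1]{HKOT}
\begin{equation}\label{eq:fid}
4(1-\cF)\le\|\cE_U-\cE_V\|_\diamond^2\le 2d\,(1-\cF),
\end{equation}
and the factor $d$ cannot be removed. A diamond-norm guarantee therefore implies a
fidelity guarantee. Obtaining it from a fidelity guarantee multiplies the number of
shots by a factor of order $d$.

\subsection{QPT from pure-state tomography}

A \emph{pure-state routine} takes a precision $\zeta\in(0,1]$, a failure
probability $\beta$, and $q(\zeta,\beta)$ copies of an unknown unit vector
$\psi\in\mathbb C^d$. With probability at least $1-\beta$ it returns a unit vector
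$\hat\psi$ with
\begin{equation}\label{eq:routine}
\min_{|z|=1}\|\hat\psi-z\psi\|\le\zeta .
\end{equation}
Nothing is assumed about the direction or the mean of the error. Fidelity
$|\langle\hat\psi|\psi\rangle|^2\ge1-\zeta^2/2$ implies Eq.~\eqref{eq:routine}, so
the main theorem of Ref.~\cite{GGHSS} gives the following.

\begin{fact}[Grewal et al.~\cite{GGHSS}]\label{fact:qst}
There is a pure-state routine that measures each copy in a nonadaptively chosen
product Pauli basis. Its number of copies and its running time are at most
$(d/\zeta^2)\operatorname{polylog}(d/(\zeta\beta))$.
\end{fact}

We also use the case of Kraus rank one and equal dimensions in
Ref.~\cite[Theorem~4.1]{CO}.

\begin{fact}[Chen and Oufkir~\cite{CO}]\label{fact:lb}
Let $\eps$ be below an absolute constant. Suppose a protocol uses the gate once per
round and keeps no quantum memory between rounds. Its inputs, ancillas and
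measurements may be arbitrary and adaptively chosen. If it learns every unitary to
diamond-norm error $\eps$ with probability at least $2/3$, it needs
$\Omega(d^2/\eps^2)$ rounds.
\end{fact}

Our main result attains this bound, up to polylogarithmic factors, with local
shots. Let $H$ denote the tensor product of $n$ Hadamard gates.

\begin{theorem}\label{thm:main}
For all $n\ge1$ and $\eps,\delta\in(0,1)$ there is a nonadaptive protocol with
$\widetilde O(4^n/\eps^2)$ local shots that, for every $n$-qubit unitary $U$,
returns a unitary $\hat U$ such that
\[
\|\cE_{\hat U}-\cE_U\|_\diamond\le\eps
\]
with probability at least $1-\delta$. Its only inputs are the states $\ket x$ and
$H\ket x$, $x\in\{0,1\}^n$. The reconstruction takes
$\widetilde O(4^n/\eps^2+8^n)$ arithmetic operations.
\end{theorem}

By Eq.~\eqref{eq:fid}, the estimate also has $\cF\ge1-\eps^2/4$.
Theorem~\ref{thm:main} follows from a general reduction, whose parameters are
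\begin{equation}\label{eq:par}
\Lambda=2n+\ln\frac{16}{\delta},\qquad
\kappa=\sqrt{n+1}\,\bigl(3+\lceil\log_2(n+1)\rceil\bigr),\qquad
\eta=\frac{\eps}{450\Lambda\kappa},\qquad
\beta=\frac{\delta}{8d(n+2)} .
\end{equation}

\begin{theorem}\label{thm:red}
Suppose a pure-state routine satisfies $q(\zeta,\beta)\le Kd/\zeta^2$ for
$\eta/(5\sqrt d)\le\zeta\le1$. Then a nonadaptively chosen list of calls to it, on
the states $U\ket x$ and $UH\ket x$, determines $U$ to diamond-norm error $\eps$
with probability at least $1-\delta$. The total number of uses of the gate is
always at most
\begin{equation}\label{eq:N}
O\!\left(K\,n^2\Lambda^3\log^2(n+1)\,\frac{d^2}{\eps^2}\right).
\end{equation}
\end{theorem}

\section{An Overview of the Protocol}\label{sec:overview}

Estimating every column of $U$ to precision $\zeta$ costs about $d^2/\zeta^2$
shots. The column errors may all point in the same direction, and the operator-norm
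error is then $\zeta\sqrt d$. In Ref.~\cite{HKOT}, Haar-random measurements make
the errors isotropic, which rules this out. Pauli measurements have no such
symmetry.

Post-processing that knows only the size of the errors cannot repair this. Take
$u=[(\ket0+i\ket1)/\sqrt2]^{\otimes n}$ and $U=I+(e^{i\vartheta}-1)uu^\dagger$ with
$0<\vartheta\le1$. This gate moves each of our $2d$ inputs by at most
$\vartheta/\sqrt d$, yet its diamond-norm distance from the identity is
$2\sin(\vartheta/2)$. A common precision would thus have to be of order
$\eps/\sqrt d$, at a cost of $d^3/\eps^2$ shots.

We therefore distribute the shots unevenly. At level $\ell=0,\dots,n$, about a
fraction $2^{-\ell}$ of the columns is estimated to precision $2^{-\ell/2}\eta$.
Every level costs $\widetilde O(d^2/\eps^2)$ shots. Given any $k$-dimensional input
subspace, the differences between levels correct the estimate on that subspace.
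They also locate at most $k/2$ output directions in which the correction may be
unreliable. Because $U$ is unitary, these correspond to at most $k/2$ input
directions, and the procedure is repeated there. After $n+1$ rounds nothing is
left.

Several ingredients are borrowed. Column-by-column estimation, with a second basis
to fix the column phases, follows Ref.~\cite[Sec.~2]{HKOT}. Subsampling the
differences between precision levels is the idea of multilevel Monte
Carlo~\cite{Giles,RG}, and Ref.~\cite{GGHSS} uses a related allocation of shots to
estimate a distance. Column sampling and leverage scores come from randomized
linear algebra~\cite{RV,DMM}. The dyadic bound on a triangular part is
classical~\cite{KP}. The new steps are Lemmas~\ref{lem:half} and~\ref{lem:glue},
which combine these tools to remove the loss of $\sqrt d$.

\section{The Implementation of the Protocol}\label{sec:impl}

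Put $p_\ell=2^{-\ell}$ and $b=\sqrt6\,\eta$. Every call to the routine uses fresh
copies, fresh randomness and failure probability $\beta$.

\subsection{The experiments}

\begin{itemize}
\item Step 1: For $t=0,\dots,n$, $\ell=1,\dots,n$ and $x\in\{0,1\}^n$, draw
independent bits $\xi_{t\ell x}$ and $\xi'_{t\ell x}$, each equal to one with
probability $p_\ell$. If for some $\ell$ more than $5\Lambda dp_\ell$ bits of level
$\ell$ equal one, declare failure.
\end{itemize}
Steps 2--7 are carried out twice, once with $B=I$ and once with $B=H$. A
\emph{level-$\ell$ call} for $x$ runs the routine on $UB\ket x$ with precision
$\eta\sqrt{p_\ell}/5$.
\begin{itemize}
\item Step 2: For every $x$, run the routine on $UB\ket x$ with precision $1$, and
call the result $r_x$. Also make the level-$0$ call for every $x$.
\item Step 3: Whenever some bit with indices $(\ell,x)$ equals one, make the calls
of levels $\ell$ and $\ell-1$ for $x$. No call is made more than once.
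\end{itemize}
This list of calls does not depend on any outcome. All remaining steps are
classical.

\subsection{The reconstruction}

\begin{itemize}
\item Step 4: Multiply the result of each level-$\ell$ call for $x$ by a phase that
makes its overlap with $r_x$ real and nonnegative. Call this vector $v_{\ell x}$.
Put $X_0=\sum_xv_{0x}\bra x$ and $g_{\ell x}=v_{\ell x}-v_{\ell-1,x}$.
\end{itemize}
Start from the input and output projectors $P_0=\Pi_0=I$. Repeat Steps 5 and 6 for
$t=0,1,\dots$ until $P_t=0$.
\begin{itemize}
\item Step 5: Put $\tau_x=\bra xP_t\ket x$ and
$w_{\ell x}=\min\{1,\tau_x/p_\ell\}$. For $1\le\ell\le n$, call the pair $(\ell,x)$
\emph{light} if $\tau_x\le p_\ell$, and \emph{heavy} otherwise. Form
\begin{equation}\label{eq:YG}
Y_t=\Bigl(X_0+\sum_{(\ell,x)\ \mathrm{light}}
\frac{\xi_{t\ell x}}{p_\ell}\,g_{\ell x}\bra x\Bigr)P_t,
\qquad
\hat G_t=\sum_{\ell,x}\frac{\xi'_{t\ell x}}{p_\ell}\,
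w_{\ell x}\,g_{\ell x}g_{\ell x}^\dagger .
\end{equation}
Let $Q_t$ project onto the eigenvectors of $\hat G_t$ with eigenvalue greater than
$6\Lambda b^2$. If $\rk Q_t>\frac12\rk P_t$, declare failure.
\item Step 6: Let $\Pi_{t+1}$ project onto the range of $\Pi_tQ_t$, and put
$S_t=\Pi_t-\Pi_{t+1}$. Take a polar decomposition
\begin{equation}\label{eq:polar}
S_tY_t=A_tJ_t,\qquad A_t=S_tA_tS_t\succeq0,\qquad
J_tJ_t^\dagger=S_t,\qquad J_t^\dagger J_t\preceq P_t .
\end{equation}
Put $P_{t+1}=P_t-J_t^\dagger J_t$.
\item Step 7: Put $V_B=\sum_tJ_t$.
\item Step 8: Put $M=V_I^\dagger V_H$ and
$a_x=\sum_y(-1)^{x\cdot y}M_{xy}\overline{M_{0y}}$. Return
$\hat U=V_I\operatorname{diag}(a_x/|a_x|)$.
\end{itemize}
On failure, or if some $a_x$ vanishes, return the identity.

These steps are well defined. Equation~\eqref{eq:YG} involves only calls that were
made. The range of $\Pi_{t+1}$ lies in that of $\Pi_t$, so $S_t$ is a projector.
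Assume inductively that $\rk P_t=\rk\Pi_t$. Then $S_tY_t$ maps the range of $P_t$
into a space of no larger dimension, so a singular value decomposition gives
Eq.~\eqref{eq:polar}. Moreover
\[
\rk P_{t+1}=\rk P_t-\rk S_t=\rk\Pi_{t+1}\le\rk Q_t\le\tfrac12\rk P_t .
\]
Hence there are at most $n+1$ rounds. The projectors $S_t$ are mutually orthogonal
and sum to $I$, and the same holds for the $J_t^\dagger J_t$. Therefore $V_B$ is
unitary, and
\begin{equation}\label{eq:V}
V_BP_t=\Pi_tV_B,\qquad J_tV_B^\dagger=S_t .
\end{equation}

\section{The Error and Shot Bounds}\label{sec:proof}

\subsection{Concentration inequalities}

We use two results from Tropp~\cite[Theorem~1.6 and Corollary~3.3]{Tropp}. The
first is the matrix Bernstein inequality. Let $Z_i$ be independent $d\times d$
matrices with mean zero and $\|Z_i\|\le b$. If $\|\sum_i\Ex Z_iZ_i^\dagger\|$ and
$\|\sum_i\Ex Z_i^\dagger Z_i\|$ are at most $\sigma^2$, then
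\begin{equation}\label{eq:bern}
\Pr\Bigl[\bigl\|\textstyle\sum_iZ_i\bigr\|\ge s\Bigr]
\le2d\exp\!\Bigl(-\frac{s^2/2}{\sigma^2+bs/3}\Bigr).
\end{equation}
The second states that $\Ex\Tr e^{F+Z}\le\Tr\exp(F+\ln\Ex e^Z)$ for a fixed
Hermitian $F$ and a random Hermitian $Z$. We need the following standard Chernoff
bounds.

\begin{lemma}\label{lem:chern}
(a) Let $F_i$ be independent $d\times d$ matrices with $0\preceq F_i\preceq sI$.
Except with probability $de^{-\Lambda}$,
\[
(1-e^{-1})\sum_i\Ex F_i\preceq\sum_iF_i+\Lambda sI .
\]
(b) Let $f_i\in[0,s]$ be independent. Except with probability $e^{-\Lambda}$,
$\sum_if_i\le(e-1)\sum_i\Ex f_i+\Lambda s$.
\end{lemma}

\begin{proof}
Rescale to $s=1$ and put $c=1-e^{-1}$. On $[0,1]$ we have $e^{-f}\le1-cf$. Since
the logarithm is operator monotone,
$\ln\Ex e^{-F_i}\preceq\ln(I-c\,\Ex F_i)\preceq-c\,\Ex F_i$. Applying the trace
inequality above to each $F_i$ in turn gives
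$\Ex\Tr\exp(c\sum_i\Ex F_i-\sum_iF_i)\le d$. Markov's inequality proves (a).
Likewise $e^f\le1+(e-1)f$ on $[0,1]$ gives
$\Ex\exp(\sum_if_i-(e-1)\sum_i\Ex f_i)\le1$, which proves (b).
\end{proof}

\subsection{The column estimates}

For the analysis, imagine that the calls of all levels are made for all $x$. The
reconstruction never reads the extra calls, so its output distribution is
unchanged. The full table of results is independent of the bits of Step~1. It
contains $2d(n+2)$ calls, which all succeed except with probability $\delta/4$. We
fix a table in which they all succeed, and fix $B$. From now on only the bits are
random.

\begin{lemma}\label{lem:phase}
There is a diagonal unitary $\Phi_B$ such that $T=UB\Phi_B$ satisfies
$\|v_{\ell x}-T\ket x\|\le\eta\sqrt{p_\ell}$ for all $\ell$ and $x$.
\end{lemma}

\begin{proof}
Precision $1$ means that $|r_x^\dagger UB\ket x|\ge1/2$. Choose $\Phi_B$ so that
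$a=r_x^\dagger T\ket x$ is real and at least $1/2$ for every $x$. Put
$\zeta=\eta\sqrt{p_\ell}/5<1/2$. Some phase multiple $v$ of the level-$\ell$ result
satisfies $\|v-T\ket x\|\le\zeta$. Then $z=r_x^\dagger v$ obeys $|z-a|\le\zeta$, so
$z\ne0$ and
\[
\Bigl|\frac z{|z|}-1\Bigr|\le\frac{\bigl|a-|z|\bigr|}a+\frac{|z-a|}a\le4\zeta .
\]
Since $v_{\ell x}=v\,\bar z/|z|$, its distance from $T\ket x$ is at most $5\zeta$.
\end{proof}

Put $X_n=\sum_xv_{nx}\bra x$. As $(1+\sqrt2)^2<6$ and $dp_n=1$,
Lemma~\ref{lem:phase} gives
\begin{equation}\label{eq:g}
\|g_{\ell x}\|^2\le b^2p_\ell,\qquad
\|X_n-T\|\le\|X_n-T\|_F\le\eta,\qquad
X_n=X_0+\sum_{\ell,x}g_{\ell x}\bra x .
\end{equation}

\subsection{One round halves the unresolved subspace}

\begin{lemma}\label{lem:half}
Condition on the bits of all rounds before $t$, and let $k=\rk P_t\ge1$. Except
with probability $4de^{-\Lambda}$,
\begin{equation}\label{eq:half}
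\rk Q_t\le k/2
\qquad\text{and}\qquad
\|(I-Q_t)(Y_t-TP_t)\|\le\alpha:=25\Lambda\eta .
\end{equation}
\end{lemma}

\begin{proof}
The conditioning fixes $P_t$ and leaves the bits of round $t$ independent. We drop
the index $t$. Note that $\sum_x\tau_x=k$ and $n\le\Lambda$.

\emph{The exceptional subspace.} Let
$G=\Ex\hat G=\sum_{\ell,x}w_{\ell x}g_{\ell x}g_{\ell x}^\dagger$. By
Eq.~\eqref{eq:g},
\[
\Tr G\le\sum_{\ell,x}\frac{\tau_x}{p_\ell}\,b^2p_\ell=nb^2k .
\]
Each summand of $\hat G$ is positive semidefinite with trace at most $b^2$. By
Lemma~\ref{lem:chern}, except with probability $(d+1)e^{-\Lambda}$,
\[
\Tr\hat G\le(e-1)nb^2k+\Lambda b^2\le3\Lambda b^2k,
\qquad
(1-e^{-1})G\preceq\hat G+\Lambda b^2I .
\]
The first bound shows that at most $k/2$ eigenvalues of $\hat G$ exceed
$6\Lambda b^2$. With $R=I-Q$, the second gives
\begin{equation}\label{eq:RGR}
\|RGR\|\le\frac{7\Lambda b^2}{1-e^{-1}}\le12\Lambda b^2 .
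\end{equation}
Fix bits $\xi'$ for which these bounds hold. This fixes $R$, and the bits $\xi$
remain independent. By Eqs.~\eqref{eq:YG} and~\eqref{eq:g},
\begin{equation}\label{eq:split}
R(Y-TP)=R(X_n-T)P-\sum_{\ell=1}^nRD_\ell P
+\sum_{(\ell,x)\ \mathrm{light}}Z_{\ell x},
\end{equation}
where
\[
D_\ell=\sum_{x:\,(\ell,x)\ \mathrm{heavy}}g_{\ell x}\bra x,
\qquad
Z_{\ell x}=\Bigl(\frac{\xi_{\ell x}}{p_\ell}-1\Bigr)R\,g_{\ell x}\bra xP .
\]
The first term of Eq.~\eqref{eq:split} has norm at most $\eta$.

\emph{Heavy pairs.} These have $w_{\ell x}=1$, so
$\sum_\ell D_\ell D_\ell^\dagger\preceq G$. The sum $\sum_\ell RD_\ell$ is the
block row $(RD_1,\dots,RD_n)$ times a block column of $n$ identities. Hence
\[
\Bigl\|\sum_\ell RD_\ell P\Bigr\|\le\sqrt n\,\|RGR\|^{1/2}\le\sqrt{12}\,\Lambda b .
\]

\emph{Light pairs.} The $Z_{\ell x}$ are independent and have mean zero. Since
$\|P\ket x\|^2=\tau_x\le p_\ell$,
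\[
\|Z_{\ell x}\|\le p_\ell^{-1}\cdot b\sqrt{p_\ell}\cdot\sqrt{p_\ell}=b .
\]
Using $\Ex(\xi_{\ell x}/p_\ell-1)^2\le1/p_\ell$ and $w_{\ell x}=\tau_x/p_\ell$, we
obtain
\begin{align*}
\sum_{\mathrm{light}}\Ex Z_{\ell x}Z_{\ell x}^\dagger
&\preceq\sum_{\mathrm{light}}\frac{\tau_x}{p_\ell}\,
Rg_{\ell x}g_{\ell x}^\dagger R\preceq RGR,\\
\sum_{\mathrm{light}}\Ex Z_{\ell x}^\dagger Z_{\ell x}
&\preceq\sum_{\ell,x}\frac{\|g_{\ell x}\|^2}{p_\ell}\,P\ket x\bra xP
\preceq nb^2P .
\end{align*}
By Eq.~\eqref{eq:RGR} we may take $\sigma^2=12\Lambda b^2$ in Eq.~\eqref{eq:bern}.
For $s=6\Lambda b$ the exponent is $-9\Lambda/7$. The light sum therefore has norm
at most $6\Lambda b$, except with probability $2de^{-\Lambda}$.

The three terms add up to at most
$\eta+(\sqrt{12}+6)\sqrt6\,\Lambda\eta\le25\Lambda\eta$. The total failure
probability is at most $(3d+1)e^{-\Lambda}\le4de^{-\Lambda}$.
\end{proof}

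\subsection{Assembling the rounds}

Each round controls only some rows of $T$, on only some of its columns. Together
the rounds control a block upper triangle. Unitarity then controls the lower
triangle, so the error does not grow geometrically with the number of rounds.

\begin{lemma}\label{lem:glue}
If Eq.~\eqref{eq:half} holds in every round, then $\|V_B-T\|\le\kappa\alpha$.
\end{lemma}

\begin{proof}
Put $W=TV_B^\dagger$ and $\gamma=\sqrt{n+1}\,\alpha$. We must show that
$\|W-I\|\le\kappa\alpha$. We work in blocks with respect to $I=\sum_tS_t$, for
which $\Pi_t=\sum_{s\ge t}S_s$.

\emph{Upper triangle.} The range of $\Pi_tQ_t$ is orthogonal to that of $S_t$, so
$S_tQ_t=S_t\Pi_tQ_t=0$. Equation~\eqref{eq:half} then gives
$\|S_tTP_t-S_tY_t\|\le\alpha$. Multiply on the right by $V_B^\dagger$ and use
Eqs.~\eqref{eq:polar} and~\eqref{eq:V}:
\begin{equation}\label{eq:row}
S_tW\Pi_t=A_t+E_t,\qquad E_t=S_tE_t\Pi_t,\qquad\|E_t\|\le\alpha .
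\end{equation}
Thus $W=A+E+L$, where
\[
A=\sum_tA_t,\qquad E=\sum_tE_t,\qquad L=\sum_{s<t}S_tWS_s .
\]
The $E_t$ have orthogonal ranges, so
$\|E\|^2=\|\sum_tE_t^\dagger E_t\|\le\gamma^2$.

\emph{Lower triangle.} For a unitary
$\left(\begin{smallmatrix}W_{11}&W_{12}\\W_{21}&W_{22}\end{smallmatrix}\right)$
with $W_{11}$ square,
\[
\|W_{12}\|^2=\|I-W_{11}W_{11}^\dagger\|=\|I-W_{11}^\dagger W_{11}\|=\|W_{21}\|^2 .
\]
Neither $A$ nor $L$ contributes to $(I-\Pi_t)W\Pi_t$. Hence, for every $t$,
\begin{equation}\label{eq:corner}
\|\Pi_tW(I-\Pi_t)\|=\|(I-\Pi_t)W\Pi_t\|=\|(I-\Pi_t)E\Pi_t\|\le\gamma .
\end{equation}
Group the pairs $s<t$ by the highest binary digit in which they differ. There are
at most $\lceil\log_2(n+1)\rceil$ groups. Each group is a union of rectangles, with
$s$ in the lower half and $t$ in the upper half of a dyadic interval. The
rectangles of one group have disjoint rows and disjoint columns. Each is a
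sub-block of a matrix $\Pi_hW(I-\Pi_h)$, where $h$ is the first index of the upper
half. By Eq.~\eqref{eq:corner}, each group contributes a matrix of norm at most
$\gamma$. Therefore $\|L\|\le\lceil\log_2(n+1)\rceil\gamma$.

\emph{Diagonal.} View $S_tW$ and $A_t$ as maps into the range of $S_t$. All
singular values of $S_tW$ equal one. By Eqs.~\eqref{eq:row} and~\eqref{eq:corner},
\[
\|S_tW-A_t\|\le\|E_t\|+\|S_tW(I-\Pi_t)\|\le2\gamma .
\]
The singular values of $A_t$ are thus within $2\gamma$ of one. As $A_t\succeq0$,
they are its eigenvalues on the range of $S_t$, and so $\|A-I\|\le2\gamma$.

Adding the three bounds gives
$\|W-I\|\le(3+\lceil\log_2(n+1)\rceil)\gamma=\kappa\alpha$.
\end{proof}

\subsection{Proof of the theorems}

\begin{proof}[Proof of Theorem~\ref{thm:red}]
\emph{Failure probability.} Since $(n+1)d\le e^{2n}$, we have
$(n+1)de^{-\Lambda}\le\delta/16$. Run the analysis without the test in Step~1. A
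call fails with probability at most $\delta/4$. By Lemma~\ref{lem:half},
Eq.~\eqref{eq:half} fails in some round, for some $B$, with probability at most
$8(n+1)de^{-\Lambda}\le\delta/2$.

The number of ones at level $\ell$ has mean $2(n+1)dp_\ell$. Note that
$n+1\le\Lambda$ and $dp_\ell\ge1$. By Lemma~\ref{lem:chern}(b), this number exceeds
$5\Lambda dp_\ell$ with probability at most $e^{-\Lambda}$. Step~1 therefore fails
with probability at most $ne^{-\Lambda}\le\delta/16$. The three probabilities sum
to less than $\delta$.

\emph{Accuracy.} Suppose none of these events occurs. With
$\theta=\kappa\alpha=\eps/18$, Lemma~\ref{lem:glue} gives
\[
\|V_I-U\Phi_I\|\le\theta,\qquad\|V_H-UH\Phi_H\|\le\theta .
\]
Hence $M$ is within $2\theta$ of $M^0=\Phi_I^\dagger H\Phi_H$. Write
$\Phi_I=\operatorname{diag}(\phi_x)$ and $\Phi_H=\operatorname{diag}(\chi_y)$, so
that $M^0_{xy}=\bar\phi_x(-1)^{x\cdot y}\chi_y/\sqrt d$. With $M^0$ in place of
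$M$, Step~8 would give $a_x=\bar\phi_x\phi_0$. Corresponding rows of $M$ and $M^0$
are unit vectors at distance at most $2\theta$. The Cauchy--Schwarz inequality
therefore gives $|a_x-\bar\phi_x\phi_0|\le4\theta<1$. So $a_x\ne0$ and
$\bigl|a_x/|a_x|-\bar\phi_x\phi_0\bigr|\le8\theta$. It follows that
$\|\hat U-\phi_0U\|\le9\theta$, and Eq.~\eqref{eq:diam} bounds the diamond-norm
error by $18\theta=\eps$.

\emph{Cost.} If Step~1 fails, no shots are taken. Otherwise, for each $B$, there
are $d$ calls of level $0$, and at most
$5\Lambda d(p_\ell+p_\ell/2)\le8\Lambda dp_\ell$ calls of each level $\ell\ge1$. A
level-$\ell$ call uses at most $25Kd/(\eta^2p_\ell)$ copies. The vectors $r_x$ use
at most $Kd^2$ copies for each $B$. The total is at most
\[
400(n+1)\Lambda K\frac{d^2}{\eta^2}+2Kd^2 .
\]
Substituting Eq.~\eqref{eq:par} gives Eq.~\eqref{eq:N}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
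Apply Theorem~\ref{thm:red} to the routine of Fact~\ref{fact:qst}. Both $1/\beta$
and $\sqrt d/\eta$ are at most polynomial in $d/(\eps\delta)$, so
$K=\operatorname{polylog}(d/(\eps\delta))$. The inputs $\ket x$ and $H\ket x$ are
products of Pauli eigenstates. The list of calls and the bases within each call are
chosen nonadaptively. The calls take $\widetilde O(d^2/\eps^2)$ time in total.
Steps 4--8 need a number of products and decompositions of $d\times d$ matrices
that is polynomial in $n$, each counted as $O(d^3)$ operations.
\end{proof}

\section{Analysis and Discussions}\label{sec:disc}

\subsection{Comparison with earlier work}

Table~\ref{tab} collects the bounds for protocols that use the gate once per shot.
Theorem~\ref{thm:main} and Fact~\ref{fact:lb} show that local QPT of a gate in
diamond norm costs $4^n/\eps^2$ shots, up to polylogarithmic factors. The
improvement over the previous local bound is a factor $2^n$, again up to such
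factors. Since Theorem~\ref{thm:red} treats the routine as a black box, any
improvement in pure-state tomography carries over to gates with the same kind of
measurement.

\begin{table}[h]
\caption{\label{tab}Shots needed to learn an arbitrary $n$-qubit unitary to
diamond-norm error $\eps$, with one use of the gate per shot.}
\begin{ruledtabular}
\begin{tabular}{lll}
Result & Operations & Shots\\ \hline
Haah et al.~\cite{HKOT} & Haar-random measurements & $O(4^n/\eps^2)$\\
Column method~\cite{HKOT} with Ref.~\cite{GGHSS} & local, nonadaptive
 & $\widetilde O(8^n/\eps^2)$\\
Theorem~\ref{thm:main} & local, nonadaptive & $\widetilde O(4^n/\eps^2)$\\
Lower bound~\cite{CO} & arbitrary, adaptive & $\Omega(4^n/\eps^2)$\\
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{The SQSCZ gate}

Theorem~\ref{thm:main} covers the gate $\sqrt{\mathrm{SWAP}}\sqrt{\mathrm{CZ}}$ of
Ref.~\cite{AG}, but its gain concerns large $n$. For two qubits, an elementary
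calculation already shows what unitarity is worth. The method is the familiar one
of projecting a linear estimate~\cite{PLS,AST}, and we claim no novelty for it.

Take the customary $144$ circuits, with inputs
$\rho_j$ from $\{\ket0,\ket1,\ket+,\ket{{+}i}\}^{\otimes2}$, nine Pauli settings,
and $\nu$ shots per circuit. For one qubit the operators dual to the inputs are
$(I\pm Z-X-Y)/2$, $X$ and $Y$, each with squared Frobenius norm $2$. The sixteen
two-qubit duals $\Delta_j$ thus have $\|\Delta_j\|_F^2=4$, and
$\cC=\sum_j\Delta_j^{T}\otimes\cE(\rho_j)$. Each output is estimated from nine
Pauli expectations with variance at most $1/\nu$ and six with variance at most
$1/(3\nu)$. Its mean squared Frobenius error is therefore at most $11/(4\nu)$.
These estimates are independent and unbiased, so the linear estimate $\hat\cC$
obeys $\Ex\|(\hat\cC-\cC)/4\|_F^2\le11/\nu$.

Let $V$ be a unitary whose Choi matrix is nearest to $\hat\cC$ in Frobenius norm.
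The triangle inequality gives
$2(1-\cF)=\|(\cC_{\cE_V}-\cC)/4\|_F^2\le4\|(\hat\cC-\cC)/4\|_F^2$, and hence
\[
\Ex\,\cF\ge1-22/\nu .
\]
At the $\nu=11{,}000$ shots of Ref.~\cite{AG}, this guarantees a mean fidelity of
at least $99.8\%$ on a noiseless simulator. The simulator value reported there is
$97.27\%$.

\subsection{Limitations}

Our bounds assume an exactly unitary gate and ideal preparation and readout. They
concern the statistical error of a reconstruction, and do not improve a hardware
fidelity such as the $88.99\%$ of Ref.~\cite{AG}. The constants and logarithmic
factors in Eq.~\eqref{eq:N} are large and have not been optimized, so the protocol
as stated is not meant for a few qubits. We have not determined whether the
logarithmic factors are necessary. We also do not know whether the same scaling
holds when all Pauli settings receive equally many shots.

\section{Conclusion}\label{sec:concl}

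We have shown that product inputs from two bases and nonadaptive Pauli measurements
determine any $n$-qubit gate to diamond-norm error $\eps$ with
$\widetilde O(4^n/\eps^2)$ shots. Up to polylogarithmic factors, no protocol that
uses the gate once per shot can do better. The proof turns any pure-state routine
into a worst-case gate tomography protocol, by distributing the shots over
precision levels and exploiting unitarity. Extending this approach to noisy gates
is a natural next step.

\section{List of Abbreviations}

\begin{tabular}{ll}
QPT & Quantum process tomography\\
SQSCZ & Product of the square roots of SWAP and controlled-$Z$\\
$\cE_U$, $\cC_\cE$ & Channel of the gate $U$; Choi matrix of $\cE$\\
$\cF$, $\|\cdot\|_\diamond$ & Process fidelity; diamond norm\\
$H$ & Hadamard gate on every qubit\\
$p_\ell$, $g_{\ell x}$ & Sampling rate and column increment at level $\ell$\\
$P_t$, $\Pi_t$ & Unresolved input and output projectors in round $t$\\
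\end{tabular}

\section*{Data availability}

This work is theoretical. No experiments or simulations were performed.

\end{document}
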